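\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\DeclareMathOperator{\mesh}{mesh}
\DeclareMathOperator{\dist}{dist}

\title{A linear upper bound for the topological Borsuk number
of Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that every separable metrizable space of dimension $n$ has a
compatible metric in which each closed ball of radius $r>0$ is a union of at
most $5n+6$ sets of diameter less than $r$; asymptotically, $4n+O(\sqrt n)$
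sets suffice. For compact spaces and for $\R^n$ this is optimal up to a
constant factor. Consequently, Soibelman's topological Borsuk number of $\R^n$
grows at most linearly. In particular it is eventually smaller than the
Euclidean Borsuk number, which answers a question of Soibelman in the negative.
\end{abstract}

\section{Introduction and statement of the main results}

All spaces are nonempty, separable and metrizable, and $\dim$ stands for
covering dimension. A metric on a space is \emph{admissible} if it induces the
given topology. For such a metric $\rho$ on $X$ we use two numbers, either of
which may be infinite:
\begin{itemize}
\item $B(X,\rho)$ is the least $k$ such that every compact subset of positive
diameter is a union of $k$ sets of strictly smaller diameter;
\item $N(X,\rho)$ is the least $k$ such that, for all $r>0$, every closed ball
of radius $r$ is a union of $k$ sets of diameter strictly less than $r$.
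\end{itemize}
Their minima over all admissible metrics are denoted by $B(X)$ and $N(X)$. A
set of diameter $r$ lies in the closed ball of radius $r$ about any of its
points, so
\begin{equation}\label{BN}
B(X,\rho)\leq N(X,\rho).
\end{equation}

\medskip
This paper concerns the \emph{topological Borsuk problem}, formulated by
Soibelman around 1977 \cite{So80,So02}, which asks for estimates of the
topological Borsuk number $B(\R^n)$. Our results are Theorems~\ref{borsuk}
and~\ref{balls}. To state them, put
$$
c(n)=4n+4+\min_{1\leq j\leq n+1}
\left(2j+\left\lfloor\frac nj\right\rfloor\right).
$$
The choices $j=1$ and, for $n>0$, $j=\lceil\sqrt{n/2}\,\rceil$ give
$$
c(n)\leq5n+6\qquad\mbox{and}\qquad c(n)\leq4n+3\sqrt n+6.
$$

\begin{theorem}\label{borsuk}
There is an admissible metric on $\R^n$ in which every set of positive
diameter can be partitioned into at most $c(n)$ parts of smaller diameter. In
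particular $B(\R^n)\leq c(n)$.
\end{theorem}

\begin{theorem}\label{balls}
Let $\dim X=n<\infty$.
\begin{enumerate}
\item $X$ has a totally bounded admissible metric $\rho$ with
$N(X,\rho)\leq c(n)$.
\item If $X$ contains a compact subspace of dimension $n$, then
$N(X,\rho)\geq n+1$ for every admissible metric $\rho$.
\end{enumerate}
Thus $n+1\leq N(X)\leq5n+6$ when $X$ is compact or is a manifold.
\end{theorem}

For the Euclidean metric $\rho_0$, Borsuk~\cite{Bo} asked whether
$B(\R^n,\rho_0)=n+1$. Kahn and Kalai~\cite{KK} proved that
\begin{equation}\label{KKbound}
B(\R^n,\rho_0)\geq(1.2)^{\sqrt n}\quad\mbox{for all large $n$,}
\end{equation}
and a counterexample in dimension nine has recently appeared~\cite{OAI}. The
published upper bounds for $B(\R^n)$ that we are aware of come from the
inequality $B(\R^n)\leq B(\R^n,\rho_0)$ and are exponential in $n$. An example
is the bound $(\sqrt{3/2}+o(1))^n$ of Schramm~\cite{Sch} and of Bourgain and
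Lindenstrauss~\cite{BL}; see~\cite{Gl,To} for recent work on the Euclidean
numbers. In the other direction, Soibelman proved that $B(\R^2)=3$ by an
equivariant argument. Blagojevi\'c and Ziegler~\cite{BZ}, and later Angel and
Borja~\cite{AB}, developed that argument to find other symmetric
configurations for arbitrary metrics.

\medskip
Soibelman singles out two questions in~\cite[Section~2]{So02}. The first is
whether $B(\R^n)\geq n+1$. The second is whether $B(\R^n)$ is bounded below by
$B(\R^n,\rho_0)$. Theorem~\ref{borsuk} answers the second one:

\begin{corollary}\label{negative}
The ratio $B(\R^n)/B(\R^n,\rho_0)$ tends to $0$ as $n\to\infty$.
\end{corollary}

\begin{remark}\label{open}
We do not decide the first question. The lower bound in Theorem~\ref{balls}
concerns $N$, and says nothing about $B$. If the first question has a positive
answer, then Theorem~\ref{borsuk} determines $B(\R^n)$ within a factor
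$4+o(1)$.
\end{remark}

The closest predecessors of Theorem~\ref{balls} are the characterizations of
dimension by special metrics, due to de Groot~\cite{dG}, Nagata~\cite{Na} and
Ostrand~\cite{Os}. For instance, $\dim X\leq n$ if and only if $X$ has an
admissible metric such that, for all points $x,y_1,\ldots,y_{n+2}$, there are
$i\neq j$ with $\rho(y_i,y_j)\leq\rho(x,y_j)$. Since this inequality is not
strict, it puts no bound on Borsuk numbers. Indeed, every ultrametric satisfies
it with $n=0$, and ultrametric spaces can contain arbitrarily large equilateral
sets. We borrow from those papers the idea of building a metric out of covers
at rapidly decreasing scales. Encoding such covers by trees is also familiar,
for example from the work of Lang and Schlichenmaier~\cite{LS}.

\medskip
The new difficulty is strictness. Suppose a metric is built by making the
points of a set $U$ mutually close, and then letting $U$ grow with the
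distance. At each moment the boundary points of $U$ tend to be at one and the
same distance from each other, and this produces large equilateral sets. We
break these ties by cutting $U$ into small pieces, which enter a trivalent tree
one after another. A point of $X$ leaves one mark on the tree for each piece
close to it, and distances in $X$ are read off from distances between marks. A
small ball in a trivalent tree splits into four sets of diameter less than its
radius, while general position limits the number of marks. Only the order of
the distances matters, so the triangle inequality can be ignored during the
construction and restored at the end.

\section{Preliminary facts on metrics and tilings}\label{prelim}

\begin{definition}\label{gauge}
A \emph{gauge} on a compact space $X$ is a continuous symmetric function
$\gamma\colon X\times X\to[0,\infty)$ that vanishes exactly on the diagonal.
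Closed balls, diameters and the number $N(X,\gamma)$ are defined as they are
for a metric.
\end{definition}

The next lemma is in the spirit of Chittenden's metrization theorem~\cite{Ch}.
We prove it because we need the metric to be an increasing function of the
gauge.

\begin{lemma}\label{remetrize}
If $\gamma$ is a gauge on a compact space $X$, there is a homeomorphism $\psi$
of $[0,\infty)$ such that $\psi\circ\gamma$ is an admissible metric. In
particular $N(X,\psi\circ\gamma)=N(X,\gamma)$.
\end{lemma}

\begin{proof}
Let $M=\max\gamma$ and, for $a\geq0$, put
$$
\omega(a)=\max\{\,|\gamma(x,y)-\gamma(x,z)|\;:\;
x,y,z\in X,\ \gamma(y,z)\leq a\,\}.
$$
This function is nondecreasing and bounded by $M$. By compactness,
$\omega(a)\to0=\omega(0)$ as $a\to0$. Choose $a_0>2M$, and then positive
numbers $a_1,a_2,\ldots$ with
$$
a_{k+1}\leq a_k/3\qquad\mbox{and}\qquad a_{k+1}+\omega(a_{k+1})\leq a_k.
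$$
Set $\psi(0)=0$ and $\psi(a_k)=2^{-k/2}$, and let $\psi$ be affine on each
$[a_{k+1},a_k]$ and on $[a_1,\infty)$. When $k$ increases by one, the length of
$[a_{k+1},a_k]$ is divided by at least $2$, while the increment of $\psi$ over
it is divided by $\sqrt2$. So $\psi$ is a concave increasing homeomorphism.
Furthermore
\begin{equation}\label{doubling}
\psi(a+\omega(a))\leq2\psi(a)\quad\mbox{for $0\leq a\leq M$.}
\end{equation}
This is clear for $a=0$. If $a_{k+1}<a\leq a_k$ with $k\geq1$, the left side is
at most $\psi(a_{k-1})=2\psi(a_{k+1})$. If $a>a_1$, it is at most
$\psi(a_0)\leq2\psi(a_1)$.

Now take $x,y,z\in X$, and put $b=\gamma(x,y)$ and $a=\gamma(y,z)$. After
exchanging $x$ and $z$ if necessary, $a\leq b$. Concavity and~(\ref{doubling})
give
$$
\psi(\gamma(x,z))\leq\psi(b+\omega(a))
\leq\psi(b)+\psi(a+\omega(a))-\psi(a)\leq\psi(b)+\psi(a).
$$
Hence $\psi\circ\gamma$ is a metric. It is continuous on $X\times X$, so the
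identity map from the compact space $X$ to $(X,\psi\circ\gamma)$ is continuous,
and therefore a homeomorphism.
\end{proof}

We use two classical theorems of dimension theory; see
\cite[Sections~1.7 and~1.11]{En}. By Hurewicz's compactification theorem, a
space of dimension at most $n$ embeds in a compact space of dimension at most
$n$. By N\"obeling's embedding theorem, it also embeds in the set of points of
$\R^{2n+1}$ having at most $n$ rational coordinates.

\begin{notation}\label{standing}
From here to the end of Section~\ref{compact}, $X$ is a compact subset of
$\R^{2n+1}$ each of whose points has at most $n$ rational coordinates. We write
$|\cdot|$ for the maximum norm, $\dist$ for the corresponding distance, and
$C(x,\varepsilon)$ for the cube $\{y\in\R^{2n+1}:|x-y|\leq\varepsilon\}$. The
\emph{mesh} of a finite partition of $X$ is the largest $|\cdot|$-diameter of
one of its parts.
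\end{notation}

\begin{definition}\label{tiling}
A \emph{box} is a product of $2n+1$ bounded open intervals with rational
endpoints, and these numbers are called the \emph{endpoints} of the box. A
\emph{tiling} is a finite list $(R_1,\ldots,R_p)$ of boxes covering $X$. Its
\emph{tiles} are the nonempty sets among
$$
X\cap R_k\setminus(R_1\cup\cdots\cup R_{k-1}),\qquad1\leq k\leq p.
$$
They form a partition of $X$, which we denote by the same symbol as the tiling.
A family of tilings is \emph{generic} if no two entries of its lists, whether
from the same list or from different ones, have an endpoint in common.
\end{definition}

A finite generic family can always be extended by a tiling of arbitrarily small
mesh. To do so, cover $X$ by finitely many small boxes and enlarge them
slightly, one at a time, so as to avoid the endpoints already in use.

\begin{lemma}\label{position}
For every finite generic family $\mathcal T_1,\ldots,\mathcal T_l$ there is
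$\varepsilon>0$ with the following property. If $x\in X$, and if
$C(x,\varepsilon)$ meets exactly $q_i$ tiles of $\mathcal T_i$, then
$$
\sum_{i=1}^l(q_i-1)\leq n.
$$
\end{lemma}

\begin{proof}
A point on the boundary of a box has a coordinate equal to an endpoint of that
box. By genericity, a point on the boundaries of $n+1$ of the boxes therefore
has $n+1$ rational coordinates, and does not lie in $X$. There are finitely
many boxes and $X$ is compact. So, for some $\varepsilon>0$, every cube
$C=C(x,\varepsilon)$ with $x\in X$ meets the boundaries of at most $n$ boxes.

Suppose $C$ meets the tiles numbered $k_1<\cdots<k_q$ of a tiling
$(R_1,\ldots,R_p)$. For $i<q$ it contains a point of $R_{k_i}$. It also
contains a point outside $R_{k_i}$, namely one in the tile numbered $k_q$.
Being connected, $C$ meets the boundary of $R_{k_i}$. Thus this tiling accounts
for at least $q-1$ of the boundaries that meet $C$.
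\end{proof}

\section{Covering properties of some functions on $X\times X$}\label{one}

This section treats a single scale. We state the two properties that will be
needed, and prove them afterwards.

\begin{notation}\label{data}
Fix $\varepsilon>0$ and two finite partitions
$\mathcal P=\{P_1,\ldots,P_m\}$ and $\mathcal Q$ of $X$ into nonempty sets.
Assign to each $P_k$ a member of $\mathcal Q$ that meets it, and write
$k\sim l$ if $P_k$ and $P_l$ are assigned the same member. A \emph{block} is
the union of the $P_k$ over an equivalence class, so that the blocks partition
$X$. Put
$$
P_k^+=\{x\in X:\dist(x,P_k)<\varepsilon\},\qquad
\nu(x)=\#\{k:x\in P_k^+\}\geq1.
$$
Let $g_k\colon X\to[0,\infty]$ be the continuous function given by
$$
g_k(x)=\frac{\dist(x,P_k)}{\varepsilon-\dist(x,P_k)}\quad\mbox{on $P_k^+$},
\qquad g_k(x)=\infty\quad\mbox{elsewhere.}
$$
Finally, let $r(u)=u/(2u+2)$, an increasing homeomorphism from $[0,\infty)$ to
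$[0,\frac12)$.
\end{notation}

\begin{definition}\label{sigma}
For $x,y\in X$, let $\sigma(x,y)$ be the least $u\geq0$ for which there are
indices $k\sim l$, possibly equal, with $x\in P_k^+$, $y\in P_l^+$, and
\begin{equation}\label{related}
|g_k(x)-g_l(y)|\leq r(u),\qquad g_k(x)+g_l(y)+2\max(k,l)\leq2u+r(u).
\end{equation}
If there is no such $u$, set $\sigma(x,y)=\infty$.
\end{definition}

Both right sides in~(\ref{related}) are continuous and increasing in $u$. So
the least value exists, and $\sigma(x,y)\leq u$ if and only if~(\ref{related})
holds at $u$ for some such indices.

\begin{proposition}\label{basic}
The function $\sigma\colon X\times X\to(0,\infty]$ is symmetric and continuous.
Moreover:
\begin{enumerate}
\item if $x$ and $y$ lie in the same block, then $\sigma(x,y)\leq m$;
\item if $\sigma(x,y)<\infty$, then
$|x-y|\leq\mesh\mathcal Q+2\mesh\mathcal P+2\varepsilon$.
\end{enumerate}
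\end{proposition}

\begin{proposition}\label{cover}
Let $x\in X$ and $u>0$. There is $u'<u$ such that $\{y:\sigma(x,y)\leq u\}$ is
covered by at most $4\nu(x)$ sets $Y$ with the following property:
\begin{equation}\label{small}
\mbox{any $y,y'\in Y$ satisfy $\sigma(y,y')\leq u'$ or lie in a common
$P_l^+$.}
\end{equation}
If $u\geq m+1$, then $4\nu(x)-2$ such sets suffice.
\end{proposition}

Pairs in a common $P_l^+$ will be made close by the finer scales in
Section~\ref{compact}.

\begin{example}\label{discrete}
Suppose the $P_k$ are at mutual distance at least $\varepsilon$. Then
$P_k^+=P_k$, and for $k\sim l$ the value of $\sigma$ on $P_k\times P_l$ is a
strictly increasing function of $\max(k,l)$. On a subset of a block, the
maximum of $\sigma$ is thus attained only by pairs with a point in the last
$P_k$ that the subset meets. Splitting off that one part lowers the maximum. In
general the parts touch each other, and the functions $g_k$ interpolate between
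them.
\end{example}

\begin{proof}[Proof of Proposition~\ref{basic}]
Let $\alpha\colon[0,\infty)\to[0,\infty]$ be the inverse of $r$ on
$[0,\frac12)$, and $\infty$ elsewhere. Let $\beta$ be the inverse of the
homeomorphism $u\mapsto2u+r(u)$ of $[0,\infty)$. Both are continuous. The
function
$$
f_{kl}(a,b)=\max\bigl\{\alpha(|a-b|),\ \beta(a+b+2\max(k,l))\bigr\}
$$
is at least $\beta(2)>0$, and tends to $\infty$ as $a+b\to\infty$. It therefore
extends continuously to $[0,\infty]^2$, with value $\infty$ when $a$ or $b$ is
infinite. Since
$$
\sigma(x,y)=\min_{k\sim l}f_{kl}(g_k(x),g_l(y)),
$$
the function $\sigma$ is positive, symmetric and continuous.

If $x\in P_k$ and $y\in P_l$ with $k\sim l$, then $g_k(x)=g_l(y)=0$,
so~(\ref{related}) holds with $u=m$. If $\sigma(x,y)<\infty$, then $x$ and $y$
are within $\varepsilon$ of parts $P_k$ and $P_l$ that meet a common member of
$\mathcal Q$. These are the two remaining assertions.
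\end{proof}

We now describe the trees behind Definition~\ref{sigma}. Let $F$ be the
quotient of $\R\times\{1,\ldots,m\}$ in which $(h,k)$ is identified with
$(h,l)$ whenever $k\sim l$ and $h\geq\max(k,l)$. Write $[h,k]$ for the class of
$(h,k)$, and call $h$ its \emph{height}. An equivalence class
$k_1<k_2<\cdots$ of indices gives one component of $F$. This component consists
of the line numbered $k_1$, with a downward ray attached at each of the heights
$k_2,k_3,\ldots$ It is a tree without leaves, and its branch points are
trivalent and lie at distinct integer heights not exceeding $m$.

Give each component its path metric $d_F$, and put distinct components at
infinite distance. Then $d_F([h,k],[h',k])=|h-h'|$, while
\begin{equation}\label{treedist}
d_F([h,k],[h',l])=\max\bigl\{|h-h'|,\ 2\max(k,l)-h-h'\bigr\}
\end{equation}
for $k\sim l$ and $k\neq l$. Indeed, if both heights are at most $\max(k,l)$,
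the geodesic climbs to that height and then descends. Otherwise the height is
monotone along it.

\begin{lemma}\label{tripod}
A closed ball of radius $r<\frac12$ in $F$ is a union of four sets of diameter
at most $5r/6$.
\end{lemma}

\begin{proof}
The ball contains at most one branch point. Hence it consists of a segment of
length $2r$ and, possibly, a side segment of length at most $r$ attached to it
at the branch point. Cut the long segment into three equal parts. Add the
points of the side segment within $r/6$ of the branch point to a part
containing the branch point. The rest of the side segment is the fourth set.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cover}]
Write $r=r(u)$. For $y\in P_l^+$, call the point
$$
p_l(y)=[\,u-g_l(y),\,l\,]\in F
$$
a \emph{mark} of $y$. Thus $y$ has at most $\nu(y)$ marks, all of height at
most $u$. For $k\sim l$ and $k\neq l$, formula~(\ref{treedist}) reads
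\begin{equation}\label{marks}
\begin{split}
d_F(p_k(y),p_l(y'))=\max\bigl\{\,&|g_k(y)-g_l(y')|,\\
&g_k(y)+g_l(y')+2\max(k,l)-2u\,\bigr\}.
\end{split}
\end{equation}
For $k=l$ the distance is the first of these two terms. Comparing
with~(\ref{related}), we find that if $\sigma(x,y)\leq u$, then some mark of
$y$ is within $r$ of some mark of $x$.

Cover the closed ball of radius $r$ about each mark of $x$ by four sets as in
Lemma~\ref{tripod}. For each of these sets $A$, let $Y_A$ consist of the points
of $X$ having a mark in $A$. There are at most $4\nu(x)$ sets $Y_A$, and they
cover $\{y:\sigma(x,y)\leq u\}$.

By continuity we can choose $0<u'<u$ with
$$
r(u')-2(u-u')\geq5r/6.
$$
Let $y,y'\in Y_A$, with marks $p_k(y),p_l(y')\in A$. If $k=l$, both points lie
in $P_l^+$. Otherwise $k\sim l$, because $A$ lies in one component of $F$, and
both terms in~(\ref{marks}) are at most $5r/6$. Hence
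$|g_k(y)-g_l(y')|\leq r(u')$ and
$$
g_k(y)+g_l(y')+2\max(k,l)\leq2u+5r/6\leq2u'+r(u').
$$
This says that $\sigma(y,y')\leq u'$, and proves~(\ref{small}).

Finally suppose $u\geq m+1$, and let $P_k$ be the part containing $x$. The mark
$p_k(x)$ has height $u$, so the ball of radius $r$ about it contains no branch
point. As no mark is higher than $u$, only the lower half of this ball needs to
be covered. That half is a segment of length $r$, and two sets of diameter
$r/2$ cover it. This saves two sets.
\end{proof}

\section{Case of a compact space}\label{compact}

We keep Notation~\ref{standing}, and combine the functions of
Section~\ref{one} for a sequence of scales.

\begin{theorem}\label{gaugethm}
There is a gauge $\gamma$ on $X$ with $N(X,\gamma)\leq c(n)$.
\end{theorem}

The choices are made in two rounds. In the first we choose a generic sequence
of tilings $\mathcal Q_1,\mathcal Q_2,\ldots$, where $\mathcal Q_1$ has the
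single tile $X$, and positive numbers $\delta_1>\delta_2>\cdots$ tending to
$0$. We require that, for all $t\geq1$:
\begin{itemize}
\item[(a)] if $x\in X$ and $C(x,2\delta_t)$ meets exactly $q_s$ tiles of
$\mathcal Q_s$, then $\sum_{s=1}^t(q_s-1)\leq n$;
\item[(b)] $\mesh\mathcal Q_{t+1}<\delta_t/2$.
\end{itemize}
This is done by induction. Given $\mathcal Q_1,\ldots,\mathcal Q_t$,
Lemma~\ref{position} provides $\delta_t$, as small as we wish, and then
$\mathcal Q_{t+1}$ is chosen.

In the second round we choose a generic sequence of tilings
$\mathcal P_1,\mathcal P_2,\ldots$, and after it positive numbers
$\varepsilon_1,\varepsilon_2,\ldots$ Let $\nu_s(x)$ be the number of tiles of
$\mathcal P_s$ at distance less than $\varepsilon_s$ from $x$. We require that:
\begin{itemize}
\item[(c)] $\mesh\mathcal P_s$ and $\varepsilon_s$ are both less than
$\delta_{s+n+1}/8$;
\item[(d)] $\sum_{s=t}^{t+n+1}(\nu_s(x)-1)\leq n$ for all $t\geq1$ and
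$x\in X$.
\end{itemize}
For~(d), apply Lemma~\ref{position} to each family
$\mathcal P_t,\ldots,\mathcal P_{t+n+1}$. A given $\mathcal P_s$ belongs to
finitely many of these families, so only finitely many upper bounds are imposed
on $\varepsilon_s$.

\begin{notation}\label{scales}
Apply Section~\ref{one} to $\mathcal P_s$, $\mathcal Q_s$ and $\varepsilon_s$.
Denote the resulting function by $\sigma_s$ and the number of tiles of
$\mathcal P_s$ by $m_s$, and call the resulting blocks \emph{$s$-blocks}. Put
$$
\gamma_s=2^{-s}\left(1+\frac{\sigma_s}{m_s+1}\right),\qquad
\gamma=\inf_{s\geq1}\gamma_s.
$$
\end{notation}

\begin{lemma}\label{facts}
Let $x,y\in X$ and $s,t\geq1$.
\begin{enumerate}
\item $\gamma_s(x,y)>2^{-s}$. If $x$ and $y$ lie in the same $s$-block, then
$\gamma_s(x,y)<2^{1-s}$.
\item If $s>t$ and $\gamma_s(x,y)<\infty$, then $|x-y|<\delta_t$.
\item For $1\leq j\leq n+1$ there is an index $i$, with $t<i\leq t+j$, such
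that $C(x,\delta_{t+j})$ meets at most $1+\lfloor n/j\rfloor$ of the
$i$-blocks.
\item If $|x-y|\leq\delta_{t+n+1}$, then $\gamma(x,y)<2^{-t}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion follows at once from Proposition~\ref{basic}. So does the
second, because~(b) and~(c) give $\mesh\mathcal Q_s<\delta_t/2$ and
$2\mesh\mathcal P_s+2\varepsilon_s<\delta_t/2$.

For the third, use~(a) with $t+j$ in place of $t$. Among the $j$ indices
$t<i\leq t+j$ there is one for which $C(x,2\delta_{t+j})$ meets at most
$1+\lfloor n/j\rfloor$ tiles of $\mathcal Q_i$. By~(c) we have
$\mesh\mathcal P_i<\delta_{t+j}$. So a tile of $\mathcal P_i$ that meets
$C(x,\delta_{t+j})$ is contained in $C(x,2\delta_{t+j})$, and is assigned one
of those tiles of $\mathcal Q_i$.

For the fourth, take $j=n+1$ in the third. Then $x$ and $y$ lie in a common
$i$-block with $i>t$, so $\gamma(x,y)<2^{1-i}\leq2^{-t}$.
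\end{proof}

\begin{corollary}\label{isgauge}
The function $\gamma$ is a gauge, and $\max\gamma<1$.
\end{corollary}

\begin{proof}
Symmetry is clear. The only $1$-block is $X$, so $\gamma\leq\gamma_1<1$. By
Lemma~\ref{facts}(4), $\gamma$ vanishes on the diagonal and is continuous at
each of its points. On the open set where $|x-y|>\delta_t$,
Lemma~\ref{facts}(2) gives $\gamma=\min(\gamma_1,\ldots,\gamma_t)$, which is
positive and continuous. These open sets exhaust the complement of the
diagonal. The maximum is attained since $X$ is compact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gaugethm}]
Fix $x\in X$, $\tau>0$ and $1\leq j\leq n+1$. We have to cover the ball
$$
D=\{y\in X:\gamma(x,y)\leq\tau\}
$$
by at most $4n+4+2j+\lfloor n/j\rfloor$ sets of $\gamma$-diameter less than
$\tau$. If $\tau>1$, the single set $X$ will do. Otherwise let $t\geq1$ be
determined by
$$
2^{-t}<\tau\leq2^{1-t},
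$$
and put $D_s=\{y\in X:\gamma_s(x,y)\leq\tau\}$. We claim that
\begin{equation}\label{split}
D\subset C(x,\delta_{t+j})\cup D_t\cup D_{t+1}\cup\cdots\cup D_{t+j}.
\end{equation}
Indeed, let $y\in D$ lie outside the cube. By Lemma~\ref{facts}(2) we have
$\gamma(x,y)=\gamma_s(x,y)$ for some $s\leq t+j$. If $s<t$, then
$\gamma_s(x,y)>2^{-s}\geq\tau$, which is impossible. This proves~(\ref{split}).

\medskip
We first cover $D_s$ for $t\leq s\leq t+j$. We have
$$
D_s=\{y:\sigma_s(x,y)\leq u_s\},\qquad u_s=(m_s+1)(2^s\tau-1).
$$
Here $u_t>0$, and $u_s>m_s+1$ for $s>t$. Proposition~\ref{cover} covers $D_t$
by at most $4\nu_t(x)$ sets, and each later $D_s$ by at most $4\nu_s(x)-2$
sets. In view of~(d), the total number of these sets is at most
\begin{equation}\label{count}
4\sum_{s=t}^{t+j}\nu_s(x)-2j\;\leq\;4(n+j+1)-2j\;=\;4n+4+2j.
\end{equation}

Let $Y$ be one of the sets used for $D_s$, and let $y,y'\in Y$. In the first
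alternative of~(\ref{small}),
$$
\gamma(y,y')\leq\tau_s':=2^{-s}\left(1+\frac{u_s'}{m_s+1}\right)<\tau,
$$
where $u_s'<u_s$ does not depend on $y$ and $y'$. In the second
alternative,~(c) gives
$$
|y-y'|\leq\mesh\mathcal P_s+2\varepsilon_s<\delta_{s+n+1}\leq\delta_{t+n+1},
$$
so $\gamma(y,y')<2^{-t}$ by Lemma~\ref{facts}(4). The $\gamma$-diameter of $Y$
is therefore at most $\max(\tau_s',2^{-t})$, which is less than $\tau$.

\medskip
It remains to cover $X\cap C(x,\delta_{t+j})$. By Lemma~\ref{facts}(3), for
some $t<i\leq t+j$ this set is contained in the union of at most
$1+\lfloor n/j\rfloor$ of the $i$-blocks. On each $i$-block we have
$\gamma\leq\gamma_i<2^{1-i}\leq2^{-t}$. So these blocks have $\gamma$-diameter
less than $\tau$. Moreover, the one containing $x$ is a subset of $D_i$, which
has already been covered. Adding the other blocks, of which there are at most
$\lfloor n/j\rfloor$, to the sets counted in~(\ref{count}) gives the required
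cover.
\end{proof}

\section{The topological Borsuk number of $\R^n$}\label{final}

We can now deduce the results stated in the Introduction. Every closed ball of
a subspace $A\subset X$ is the intersection of $A$ with a closed ball of $X$ of
the same radius. Hence
\begin{equation}\label{hereditary}
N(A,\rho)\leq N(X,\rho).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{balls}]
By the two theorems recalled before Notation~\ref{standing}, $X$ embeds in a
compact set $\overline X\subset\R^{2n+1}$ each of whose points has at most $n$
rational coordinates. Theorem~\ref{gaugethm} and Lemma~\ref{remetrize} give an
admissible metric $\rho$ on $\overline X$ with $N(\overline X,\rho)\leq c(n)$.
Its restriction to $X$ is admissible and totally bounded, so the first
assertion follows from~(\ref{hereditary}).

The second assertion is the standard argument with maximal separated sets
(compare~\cite{dG}). By~(\ref{hereditary}) we may assume that $X$ is compact.
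Let $\rho$ be admissible, with $N=N(X,\rho)$ finite. For $\tau>0$, choose a
maximal set $S\subset X$ whose points are at mutual distance at least $\tau$.
It is finite, and the open balls of radius $\tau$ centered in $S$ cover $X$. A
set of diameter less than $\tau$ contains at most one point of $S$, so a closed
ball of radius $\tau$ contains at most $N$. Each point of $X$ thus belongs to
at most $N$ members of the cover. For small $\tau$ these covers refine any
given open cover of $X$, and therefore $\dim X\leq N-1$.
\end{proof}

The last argument does not assume beforehand that $\dim X$ is finite. So we
also obtain:

\begin{corollary}\label{finite}
A compact space $X$ is finite dimensional if and only if $N(X)$ is finite.
\hfill$\square$
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{borsuk} and Corollary~\ref{negative}]
Let $\rho$ be the metric on $\R^n$ given by Theorem~\ref{balls}(1). It is
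bounded. A set of diameter $\tau>0$ is contained in a closed ball of radius
$\tau$, and so is covered by at most $c(n)$ sets of diameter less than $\tau$.
Assigning each point to the first of these sets that contains it gives the
required partition. Finally, by~(\ref{KKbound}),
$$
\frac{B(\R^n)}{B(\R^n,\rho_0)}\leq\frac{5n+6}{(1.2)^{\sqrt n}}
$$
for all large $n$, and the right side tends to $0$.
\end{proof}

\end{document}
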